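\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[Stationary rotating flows in the half space]{A short proof of the stabilizing effect of rotation on the stationary Navier--Stokes equations in the half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Okazaki's theorems on the stationary Navier--Stokes equations with the Coriolis force in the half space. They assert unique solvability in scale-critical Besov spaces, for small data uniformly in the speed of rotation, and for arbitrary data when the rotation is fast. We reflect the tangential velocity oddly and the normal velocity evenly, so that the Dirichlet condition reduces to division by one positive scalar. The resulting formula holds at every frequency and every speed of rotation, and it is estimated without computing any characteristic root.
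\end{abstract}

\maketitle

\section{Introduction}

We study steady flows of a rotating fluid of unit viscosity in $\R^3_+=\{(x',x_3)\mid x'\in\R^2,\ x_3>0\}$:
\begin{equation}\label{NS}
\begin{cases}
-\Delta u+\Omega\, e_3\times u+\dv(u\otimes u)+\nabla\Pi=\dv F, & x\in\R^3_+,\\
\dv u=0, & x\in\R^3_+,\\
u(x',0)=a(x'), & x'\in\R^2.
\end{cases}
\end{equation}
The unknowns are the velocity $u=(u_h,u_3)$ and the pressure $\Pi$. The data are the speed of rotation $\Omega\in\R$, a matrix field $F$, with $(\dv F)_n=\sum_m\partial_mF_{mn}$, and a boundary velocity $a$, which always satisfies $a_3=0$.

Let us first recall the background. For $\Omega=0$, the problem in the whole space was solved for small critical data by Chen~\cite{Ch} and by Kaneko, Kozono and Shimizu~\cite{KKS}. Fujii~\cite{Fu} treated the half space by taking $x_3$ as an evolution variable in Chemin--Lerner spaces, and we work in his framework.

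For $\Omega\ne0$, fast rotation allows large data in the non-stationary problem; see \cite{BMN,CDGG}. Konieczny and Yoneda~\cite{KY} found the same effect for stationary flows in $\R^3$. In the half space, Dalibard and Prange~\cite{DP} solved the linear system through the roots of $(|\xi'|^2-\lambda^2)^3=\Omega^2\lambda^2$ (with $\Omega=1$) and a $3\times3$ boundary matrix. Okazaki~\cite{Ok} combined their formula with Fujii's method to prove the two theorems below. His proof, which is the only earlier one we know, uses two solution formulas and three frequency regions. It rests on Cardano's formula and on asymptotic expansions of the roots and of the inverse boundary matrix. Our aim is to prove the same theorems without these ingredients.

We now fix the notation. The Fourier transform is $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and we write $\xi=(\xi',\tau)\in\R^2\times\R$. The symbols $*$, $\nabla'$ and $\Delta'$ denote convolution, gradient and Laplacian in $x'$, and $(b_1,b_2)^\perp=(-b_2,b_1)$. We write $L^rL^p$ for $L^r_{x_3}(L^p_{x'})$ and $r'$ for the conjugate exponent of $r$. Constants $C,c$ may depend on the exponents, but never on $\Omega$.

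\begin{dfn}
Let $\sum_{j\in\Z}\widehat\phi(2^{-j}\xi')=1$ on $\R^2\setminus\{0\}$, where $\widehat\phi$ is smooth, radial and supported in $\mathcal A=\{1/2\le|\xi'|\le2\}$. Let $\Delta_j$ be the multiplier with symbol $\widehat\phi(2^{-j}\xi')$. The Besov and Chemin--Lerner norms \cite{BCD,CL} are
\[
\|f\|_{\dot B^s_{p,q}}=\big\|2^{sj}\|\Delta_jf\|_{L^p}\big\|_{\ell^q},\qquad
\|f\|_{\widetilde L^r(0,\infty;\dot B^s_{p,q})}=\big\|2^{sj}\|\Delta_jf\|_{L^rL^p}\big\|_{\ell^q}.
\]
For $r\ge2$ and $\rho\ge1$, the scale-critical spaces for $a$, $u$ and $F$ are
\[
B=\dot B^{\frac2p-1}_{p,q}(\R^2),\quad
X_r=\widetilde L^r\big(0,\infty;\dot B^{\frac2p+\frac1r-1}_{p,q}\big),\quad
Z_\rho=\widetilde L^\rho\big(0,\infty;\dot B^{\frac2p+\frac1\rho-2}_{p,q}\big).
\]
All these regularity indices are below $2/p$, so the spaces are realized as Banach spaces of distributions with $f=\sum_j\Delta_jf$.
\end{dfn}

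\begin{dfn}\label{def:sol}
We call $u\in X_r$ a \emph{solution} of \eqref{NS} if the equations hold in $\mathcal D'(\R^3_+)$ for some distribution $\Pi$ and, for every $j$, $\Delta_ju(\cdot,x_3)\to\Delta_ja$ in $\mathcal S'(\R^2)$ as $x_3\to0$ outside a null set. The product $u\otimes u$ is given by Lemma~\ref{lem:prod}. Solutions of linear problems are understood in the same sense.
\end{dfn}

By the Poincar\'e lemma, $\Pi$ exists if and only if the remaining terms of the first equation have zero curl. In this form the equation can be localized by $\Delta_j$ and passed to limits.

The theorems of \cite{Ok} also contain a representation of the solution, which we recall. Extend a vector or matrix field $f$ to a field $\widetilde f$ on $\R^3$, oddly in the components with exactly one index equal to $3$ and evenly in the others. Put $\Omega_1=0$ and $\Omega_2=\Omega$. For $i=1,2$, let $w^{(i)}_j$ and $v^{(i)}_j$ be the divergence-free fields in $L^rL^p$, with horizontal spectrum in $2^j\mathcal A$, that solve
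\begin{equation}\label{wv}
\begin{aligned}
(-\Delta+\Omega_ie_3\times)w_j^{(i)}+\nabla\Pi&=\Delta_j\big(\dv(\widetilde F-\widetilde u\otimes\widetilde u)+(\Omega_i-\Omega)e_3\times\widetilde u\big)&&\text{in }\R^3,\\
(-\Delta+\Omega_ie_3\times)v_j^{(i)}+\nabla\Pi'&=0,\qquad v_j^{(i)}(\cdot,0)=\Delta_ja-w_j^{(i)}(\cdot,0)&&\text{in }\R^3_+.
\end{aligned}
\end{equation}
These are the dyadic blocks of the fields ${\bf w}^{(i)}$, ${\bf v}^{(i)}$ of \cite{Ok}; their existence and uniqueness are checked in Subsection~\ref{ss:small}. The representation is
\begin{equation}\label{rep}
u=\sum_{2^j>C_0|\Omega|^{1/2}}\big(w_j^{(1)}+v_j^{(1)}\big)+\sum_{2^j\le C_0|\Omega|^{1/2}}\big(w_j^{(2)}+v_j^{(2)}\big)\qquad\text{in }\R^3_+.
\end{equation}
It plays no role in our construction and is recovered afterwards from uniqueness.

We can now state the results. The first concerns small data.

\begin{thm}\label{thm:small}
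Let $1\le p,q,r_0,r<\infty$ satisfy
\begin{equation}\label{exp}
p<2r'\quad\text{and}\quad\max\{2,r_0\}\le r.
\end{equation}
There are $C_0\ge1$ and $\varepsilon_0,\delta_0>0$, depending only on the exponents, with the following property. Let $\Omega\in\R$, $a\in B$ with $a_3=0$, and $F\in Z_{r_0}$, and assume $\|a\|_B,\|F\|_{Z_{r_0}}\le\delta_0$. Then \eqref{NS} has exactly one solution in
\begin{equation}\label{ball}
\{u\in X_r\mid\|u\|_{X_r}\le\varepsilon_0\}.
\end{equation}
This solution belongs to $C([0,\infty);B)\cap X_r$ and satisfies \eqref{rep} in that space.
\end{thm}

The second removes the smallness condition when the rotation is fast.

\begin{thm}\label{thm:large}
Let the exponents, $C_0$ and $\varepsilon_0$ be as in Theorem~\ref{thm:small}, and assume $r>2$. For every $a\in B$ with $a_3=0$ and every $F\in Z_{r_0}$, there is $\Omega_0>0$ such that all the conclusions of Theorem~\ref{thm:small} hold whenever $|\Omega|\ge\Omega_0$.
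\end{thm}

\begin{rem}
\begin{enumerate}
\item These are Theorems~1.1 and~1.2 of \cite{Ok}. The second is stated there for $\max\{2,r_0\}<r$; our proof also covers $r_0=r>2$.
\item The extension $\widetilde f$ used in \cite{Ok} takes care of the normal boundary condition and leaves the two tangential ones. We use the opposite parity, which leaves only the normal condition. It is restored by a normal force on the boundary, whose density is found by dividing by a positive integral. This division loses a power of $1+|\Omega|$, the normal velocity to be corrected gains one, and the gain covers the loss when $\max\{2,r_0\}\le r$.
\item For $\Omega=0$, the idea of an image that cancels the tangential velocity, followed by one scalar correction, is found in Gimbutas, Greengard and Veerapaneni~\cite{GGV}, where the correction is a harmonic potential. Hirata~\cite{Hi} has a related formula for the non-stationary Stokes system. Our boundary terms are analogues of the classical single and double layer potentials~\cite{Od}. The whole-space symbol \eqref{R} is that of \cite{KY}, and the product estimate and the contraction argument are those of \cite{Fu,Ok}. What we add is the scalar reduction in the presence of rotation and the estimates of Subsection~\ref{ss:ker}.
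\end{enumerate}
\end{rem}

Section~\ref{sec:pre} contains the solution formula, the linear estimates and the product estimate. The theorems are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

The main task is to solve
\begin{equation}\label{L}
-\Delta u+\Omega\,e_3\times u+\nabla\Pi=\dv G,\quad\dv u=0\quad\text{in }\R^3_+,\qquad u(\cdot,0)=a,
\end{equation}
with bounds independent of $\Omega$. By scaling, it will suffice to treat horizontal frequencies of size one. Fix $1\le p<\infty$ and let
\[
Y=\{f\in L^p(\R^2)\mid\operatorname{supp}\widehat f\subset\mathcal A\}.
\]
Every Fourier multiplier that is smooth away from $\xi'=0$ is bounded on $Y$. We fix a radial $\psi\in C_c^\infty(\{1/4<|\xi'|<4\})$ equal to $1$ near $\mathcal A$, and we associate with a symbol $m(\xi)$ the kernel
\[
\cK[m]=\mathcal F^{-1}_{\R^3}\big[\psi(\xi')m(\xi)\big].
\]
We regard kernels and fields as functions of $x_3$, and write $f(x_3)$ for $f(\cdot,x_3)$.

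\subsection{Explicit formula for the linear problem}

Consider first
\begin{equation}\label{W}
-\Delta U+\Omega\,e_3\times U+\nabla\Pi=f,\qquad\dv U=0\qquad\text{in }\R^3,
\end{equation}
for tempered distributions with horizontal spectrum in $\mathcal A$. If $b\cdot\xi=0$, then the projection of $e_3\times b$ orthogonal to $\xi$ is $\tau|\xi|^{-2}\xi\times b$, and $\xi\times(\xi\times b)=-|\xi|^2b$. Hence \eqref{W} has the unique solution $\widehat U=R\widehat f$, where
\begin{equation}\label{R}
R(\xi)b=\frac{|\xi|^4b-|\xi|^2(\xi\cdot b)\xi-\Omega\tau\,\xi\times b}{D},\qquad D=|\xi|^6+\Omega^2\tau^2.
\end{equation}
The third column of $R$ is
\begin{equation}\label{Re3}
Re_3=D^{-1}\big(\Omega\tau\,\xi'^\perp-\tau|\xi|^2\xi',\ |\xi|^2|\xi'|^2\big),
\end{equation}
and the third row is obtained from it by changing the sign of $\Omega$. In particular,
\[
\gamma(\xi'):=\frac1{2\pi}\int_\R R_{33}\,d\tau=\frac1{2\pi}\int_\R\frac{|\xi|^2|\xi'|^2}{D}\,d\tau>0.
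\]

We call a vector field \emph{symmetric} if its horizontal part is odd in $x_3$ and its third component is even. With $\Sigma=\operatorname{diag}(-1,-1,1)$ we have
\begin{equation}\label{par}
R(\xi',-\tau)=\Sigma R(\xi',\tau)\Sigma,
\end{equation}
so $U$ is symmetric whenever $f$ is. Let $\overline G$ be the extension of $G$ that is even in the entries with exactly one index equal to $3$ and odd in the others. Then $\dv\overline G$ is symmetric.

Let $M(\xi)G=R(\xi)(iG^{\mathsf T}\xi)$ be the symbol of the solution operator for $f=\dv G$, and set
\[
K=\cK[M],\qquad K_3=\cK[e_3\cdot M],\qquad S=\cK[\gamma^{-1}Re_3].
\]
Our formula for the solution of \eqref{L} is
\begin{equation}\label{formula}
\begin{aligned}
w(x_3)&=\int_\R K(x_3-y_3)*\overline G(y_3)\,dy_3-2K(x_3)*(e_3\otimes a),\\
u(x_3)&=w(x_3)-S(x_3)*w_3(0).
\end{aligned}
\end{equation}
Here $(e_3\otimes a)_{mn}=\delta_{3m}a_n$. By construction, $w$ and $S*b$ (for scalar $b\in Y$) solve \eqref{W} with the forces
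\begin{equation}\label{forces}
\dv\overline G-2a\,\delta'(x_3)\qquad\text{and}\qquad\big(\gamma(-i\nabla')^{-1}b\big)\,\delta(x_3)\,e_3,
\end{equation}
respectively. Both forces are symmetric, the first because $a_3=0$.

\subsection{Estimates for the kernels}\label{ss:ker}

Put
\[
\mu=1+|\Omega|,\qquad t=\mu^{-1}+|\tau|,\qquad d=\mu t+t^3,\qquad I(\beta)=\int_{1/\mu}^\infty\frac{t^\beta}{\mu t+t^3}\,dt.
\]
Then
\begin{equation}\label{I}
I(\beta)\le C\begin{cases}\mu^{-1-\beta},&\beta<0,\\ \mu^{-1}\log(2\mu),&\beta=0,\\ \mu^{-1+\beta/2},&0<\beta<2.\end{cases}
\end{equation}
Indeed, in the first case drop $t^3$, in the second split the integral at $t=\sqrt\mu$, and in the third substitute $t=\sqrt\mu\,\sigma$.

For a symbol $m$ and a positive function $g(t)$, both possibly depending on $\Omega$, we write $m\prec g$ if
\[
|\partial_{\xi'}^\alpha\partial_\tau^nm(\xi)|\le C_{\alpha,n}\,g(t)\,t^{-n}\qquad\text{for all }\alpha,n\text{ and }1/4\le|\xi'|\le4.
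\]
By the Leibniz rule, such bounds may be added and multiplied. If $m\prec g$ is scalar and $|m|\ge cg$, then $1/m\prec1/g$.

\begin{lem}\label{lem:sym}
Let $1\le s\le\infty$ and $m\prec g=(1+At^\ell)/d$, where $\ell\in\{1,2\}$ and $A\ge0$. Then
\[
\|\cK[m]\|_{L^sL^1}\le C\big(I(-1/s)+A\,I(\ell-1/s)\big).
\]
If $\ell=1$, then moreover $\cK[m]\in C(\R;L^1)$.
\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $\lambda=2^n/\mu$, put $\chi_\lambda(\tau)=\chi(\tau/\lambda)$ if $n=0$ and $\chi_\lambda(\tau)=\chi(\tau/\lambda)-\chi(2\tau/\lambda)$ if $n\ge1$. These functions sum to $1$. On the support of $\chi_\lambda$ we have $\lambda/2\le t\le3\lambda$, and so $g(t)$ is comparable to $g(\lambda)$.

The function $(\xi',\sigma)\mapsto(\psi\chi_\lambda m)(\xi',\lambda\sigma)$ is therefore supported in a fixed box, and each of its derivatives is $O(g(\lambda))$. Integration by parts gives
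\[
|\cK[\chi_\lambda m](x)|\le C\lambda g(\lambda)(1+|x'|)^{-3}(1+\lambda|x_3|)^{-2},
\]
whence
\[
\|\cK[\chi_\lambda m]\|_{L^sL^1}\le C\lambda^{1-1/s}g(\lambda)\le C\int_\lambda^{2\lambda}g(t)\,t^{-1/s}\,dt.
\]
Summing over $\lambda$ proves the estimate. If $\ell=1$, the sum is finite for $s=\infty$, so $\cK[m]$ is a limit of Schwartz functions in $L^\infty L^1$.
\end{proof}

\begin{lem}\label{lem:ker}
For $1\le s<\infty$ we have
\begin{align}
\|K\|_{L^sL^1}&\le C\big(\mu^{-1/s'}+\mu^{-1/(2s)}\big),&\|K\|_{L^\infty L^1}&\le C,\label{K}\\
\|K_3\|_{L^{s'}L^1}&\le C\mu^{-\min\{1/2,\,1/s\}},\label{K3}\\
\|S\|_{L^sL^1}&\le C\mu^{1/s},&\|S\|_{L^\infty L^1}&\le C\log(2\mu).\label{S}
\end{align}
The kernels $K_3$ and $S$ belong to $C(\R;L^1)$. With $EG=(G_{31},G_{32},0)$,
\begin{equation}\label{jump}
K(x_3)=-\tfrac12\sgn(x_3)\,e^{-\sqrt\mu|x_3|}\,(\mathcal F_{\R^2}^{-1}\psi)\,E+K^\flat(x_3),\qquad K^\flat\in C(\R;L^1).
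\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the symbols.} We have $\xi'\prec1$, $\tau\prec t$, $\Omega\tau\prec d$ and $(1+t)^3\le Cd$. Thus $D\prec d^2$. Also $\sqrt D\ge c(1+|\tau|^3+|\Omega\tau|)\ge c\,d$, so $1/D\prec d^{-2}$. The numerator in \eqref{R} is $\prec(1+t)d$, while the numerator in \eqref{Re3} is $\prec d$. Hence $R\prec(1+t)/d$, and the third row and column of $R$ are $\prec1/d$. Consequently
\begin{equation}\label{M}
M\prec\frac{1+t^2}{d},\qquad e_3\cdot M\prec\frac{1+t}{d}.
\end{equation}

Since $R_{33}\ge0$ everywhere and $R_{33}\ge c$ for $|\tau|\le1/\mu$, we have $\gamma\ge c/\mu$. On the other hand,
\[
R_{33}\prec\frac{1+t^2}{d^2}\le\frac1{(\mu t)^2}+\frac1{(\mu+t^2)^2},
\]
and integration over $t\ge1/\mu$ gives $\gamma\prec1/\mu$. Therefore
\begin{equation}\label{gam}
\gamma^{-1}Re_3\prec\mu/d.
\end{equation}

\emph{Step 2: the kernels.} By \eqref{M}, \eqref{gam} and Lemma~\ref{lem:sym},
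\begin{gather*}
\|K\|_{L^sL^1}\le C\big(I(-1/s)+I(2-1/s)\big),\qquad
\|K_3\|_{L^{s'}L^1}\le C\big(I(1/s-1)+I(1/s)\big),\\
\|S\|_{L^sL^1}\le C\mu I(-1/s),\qquad\|S\|_{L^\infty L^1}\le C\mu I(0),
\end{gather*}
and $K_3$ and $S$ are continuous. In view of \eqref{I}, only \eqref{jump} and the second bound in \eqref{K} remain.

\emph{Step 3: the jump of $K$.} We claim that
\begin{equation}\label{flat}
M^\flat:=M-\frac{i\tau}{\mu+\tau^2}E\prec\frac{1+\sqrt\mu\,t}{d}.
\end{equation}
In the region $|\tau|\le\sqrt\mu$, both terms of $M^\flat$ are $\prec(1+t^2)/d$ and $t\le2\sqrt\mu$, so the claim holds.

In the region $|\tau|\ge\sqrt\mu$, we display the parameter $\Omega$ and use the homogeneity of \eqref{R}:
\[
\tau M_\Omega(\xi',\tau)=M_{\Omega/\tau^2}(\xi'/\tau,1).
\]
The function $(\eta,\omega)\mapsto M_\omega(\eta,1)$ is smooth and equals $iE$ at the origin. Its arguments $\xi'/\tau$ and $\Omega/\tau^2$ are $\prec\sqrt\mu/t\le1$. By the chain rule, $\tau M-iE\prec\sqrt\mu/t$. Since also $\tau^{-1}-\tau(\mu+\tau^2)^{-1}\prec\mu/t^3$, we get $M^\flat\prec\sqrt\mu/t^2$. As $d\le2t^3$ in this region, \eqref{flat} follows.

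By Lemma~\ref{lem:sym}, $K^\flat=\cK[M^\flat]$ is continuous and
\[
\|K^\flat\|_{L^\infty L^1}\le C\big(I(0)+\sqrt\mu\,I(1)\big)\le C.
\]
Finally, $i\tau/(\mu+\tau^2)$ is the Fourier transform of $-\frac12\sgn(x_3)e^{-\sqrt\mu|x_3|}$. This gives \eqref{jump} and the bound on $\|K\|_{L^\infty L^1}$.
\end{proof}

\subsection{Estimates for the linear problem}

\begin{prop}\label{prop:unit}
Let $1\le\rho<\infty$ and $\max\{2,\rho\}\le r\le\infty$. Let $a\in Y$ with $a_3=0$ and $G\in L^\rho(0,\infty;Y)$. Then \eqref{formula} defines the unique solution of \eqref{L} in $L^r(0,\infty;Y)$. It belongs to $C([0,\infty);Y)$ and satisfies
\begin{equation}\label{unit}
\|u\|_{L^rL^p}\le C\big(\|a\|_{L^p}+\|G\|_{L^\rho L^p}\big).
\end{equation}
If $2<r<\infty$ and $a,G$ are fixed, then $\|u\|_{L^rL^p}\to0$ as $|\Omega|\to\infty$.
\end{prop}

\begin{proof}
\emph{Existence.} The integral in \eqref{formula} is continuous in $x_3$ with values in $Y$, because $K\in L^{\rho'}L^1$ and translations are continuous in $L^\rho L^p$. By \eqref{jump}, the field
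\[
w(x_3)-\sgn(x_3)e^{-\sqrt\mu|x_3|}a
\]
is therefore continuous on $\R$. It is symmetric, so its horizontal part vanishes at $x_3=0$. Thus $w(0+)=a+w_3(0)e_3$. For $b\in Y$, the field $S*b$ is also continuous and symmetric, and the definition of $\gamma$ gives
\begin{equation}\label{S0}
S(0)*b=b\,e_3.
\end{equation}
Hence $u\in C([0,\infty);Y)$ with boundary value $a$. By \eqref{forces}, $u$ satisfies the equations in $x_3>0$.

\emph{The estimate.} Let $N=\|a\|_{L^p}+\|G\|_{L^\rho L^p}$ and $\kappa=\min\{1/2,1/\rho\}>0$. By \eqref{K}, $\|K\|_{L^sL^1}\le C$ for every $s\in[1,\infty]$. Young's inequality with $\rho\le r$, and H\"older's inequality with \eqref{K3}, give
\[
\|w\|_{L^rL^p}\le CN,\qquad
\|w_3(0)\|_{L^p}\le C\big(\|K_3\|_{L^{\rho'}L^1}+\|K_3\|_{L^\infty L^1}\big)N\le C\mu^{-\kappa}N.
\]
Since $1/r\le\kappa$, \eqref{S} gives $\|S\|_{L^rL^1}\le C\mu^\kappa$. This proves \eqref{unit}.

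\emph{Fast rotation.} Let $2<r<\infty$. If $\rho=1$, the same inequalities give
\[
\|u\|_{L^rL^p}\le C\big(\|K\|_{L^rL^1}+\mu^{-1/2}\|S\|_{L^rL^1}\big)N
\le C\big(\mu^{-\frac1{r'}}+\mu^{-\frac1{2r}}+\mu^{\frac1r-\frac12}\big)N,
\]
which tends to zero. For general $\rho$, approximate $G$ in $L^\rho L^p$ by $\mathbf 1_{\{x_3<n\}}G\in L^1L^p$ and use the uniform bound \eqref{unit}.

\emph{Uniqueness.} Let $v\in L^r(0,\infty;Y)$ solve \eqref{L} with $a=0$ and $G=0$. The field $f=-\Delta v+\Omega e_3\times v$ has zero curl, so we may take as pressure the $Y$-valued distribution $\Pi=-(\Delta')^{-1}\nabla'\cdot f_h$. The equations become
\[
\partial_3^2v_h=-\Delta'v_h+\Omega v_h^\perp+\nabla'\Pi,\qquad
\partial_3v_3=-\nabla'\cdot v_h,\qquad
\partial_3\Pi=\Delta'v_3-\nabla'\cdot\partial_3v_h.
\]
Thus $V=(v_h,\partial_3v_h,v_3,\Pi)$ satisfies $\partial_3V=\mathcal LV$ with $\mathcal L$ bounded on $Y^6$. Hence $e^{-x_3\mathcal L}V$ is constant, and $V$ is smooth up to $x_3=0$. At the boundary we have $v(0)=0$ and $\partial_3v_3(0)=-\nabla'\cdot v_h(0)=0$.

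The symmetric extension $\overline v$ of $v$ therefore lies in $C^1(\R;Y)$. With $\overline\Pi$ the odd extension of $\Pi$, we obtain
\[
-\Delta\overline v+\Omega e_3\times\overline v+\nabla\overline\Pi=2\Pi(0)\,\delta(x_3)\,e_3,\qquad\dv\overline v=0\qquad\text{in }\R^3.
\]
Here $\overline v\in L^rL^p$ is tempered, and so is $\overline\Pi$ by the horizontal equations. By uniqueness for \eqref{W} and by \eqref{forces}, $\overline v=S*b$ with $b=2\gamma(-i\nabla')\Pi(0)\in Y$. Now \eqref{S0} gives $be_3=v(0)=0$, and so $v=0$.
\end{proof}

\begin{prop}\label{prop:lin}
Let $1\le p,q,\rho<\infty$ and $\max\{2,\rho\}\le r<\infty$. For $a\in B$ with $a_3=0$ and $G\in Z_\rho$, problem \eqref{L} has a unique solution $T_\Omega(a,G)$ in $X_r$. It belongs to $C([0,\infty);B)$, and
\begin{equation}\label{lin}
\|T_\Omega(a,G)\|_{X_r}+\|T_\Omega(a,G)\|_{X_\infty}\le C\big(\|a\|_B+\|G\|_{Z_\rho}\big).
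\end{equation}
If $r>2$, then $\|T_\Omega(a,G)\|_{X_r}\to0$ as $|\Omega|\to\infty$.
\end{prop}

\begin{proof}
Let $u^j$ be the solution given by Proposition~\ref{prop:unit} for the speed $4^{-j}\Omega$ and the data
\[
a^j(x')=2^{-j}(\Delta_ja)(2^{-j}x'),\qquad G^j(x)=4^{-j}(\Delta_jG)(2^{-j}x).
\]
Then $2^ju^j(2^jx)$ solves \eqref{L} with speed $\Omega$ and data $\Delta_ja$, $\Delta_jG$, and has horizontal spectrum in $2^j\mathcal A$. Set $T_\Omega(a,G)=\sum_j2^ju^j(2^j\,\cdot)$. The $\ell^q$ norms of $\|a^j\|_{L^p}$ and $\|G^j\|_{L^\rho L^p}$ are exactly $\|a\|_B$ and $\|G\|_{Z_\rho}$. Hence, for $s\in\{r,\infty\}$, \eqref{unit} gives
\[
\|T_\Omega(a,G)\|_{X_s}\le C\big\|\|u^j\|_{L^sL^p}\big\|_{\ell^q}\le C\big(\|a\|_B+\|G\|_{Z_\rho}\big).
\]
Since $q<\infty$, the series converges in $X_r$, and in $B$ uniformly in $x_3\ge0$. Its sum is thus a solution in $C([0,\infty);B)$.

Uniqueness follows by applying Proposition~\ref{prop:unit} to each rescaled block of the difference of two solutions. If $r>2$, then each $\|u^j\|_{L^rL^p}$ tends to zero as $|\Omega|\to\infty$, and dominated convergence in $\ell^q$ gives the last assertion.
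\end{proof}

\subsection{An auxiliary lemma}

The following product estimate is known \cite{Fu}; we include the usual proof by Bony's decomposition \cite{Bo}. It uses Bernstein's inequality \cite[Lemma~2.1]{BCD}: if $\widehat f$ is supported in $\{|\xi'|\le2^{j+1}\}$ and $1\le p_1\le p_2\le\infty$, then $\|f\|_{L^{p_2}}\le C2^{2j(1/p_1-1/p_2)}\|f\|_{L^{p_1}}$.

\begin{lem}\label{lem:prod}
If $2\le r<\infty$, $1\le p<2r'$ and $1\le q<\infty$, then $\|fg\|_{Z_{r/2}}\le C\|f\|_{X_r}\|g\|_{X_r}$.
\end{lem}

\begin{proof}
The regularity indices of $X_r$ and $Z_{r/2}$ are $\frac2p-\frac1{r'}$ and $\frac2p-\frac2{r'}$. Assume $\|f\|_{X_r}=1$, and put $b_k=2^{k(2/p-1/r')}\|\Delta_kg\|_{L^rL^p}$. With $f_{<k}=\sum_{l\le k-3}\Delta_lf$, write
\[
fg=\sum_kf_{<k}\,\Delta_kg+\sum_kg_{<k}\,\Delta_kf+\sum_{|k-l|\le2}\Delta_lf\,\Delta_kg.
\]
Bernstein's inequality gives $\|f_{<k}\|_{L^rL^\infty}\le C\sum_{l\le k}2^{l/r'}\le C2^{k/r'}$. Hence
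\[
2^{k(2/p-2/r')}\|f_{<k}\,\Delta_kg\|_{L^{r/2}L^p}\le Cb_k.
\]
Since $f_{<k}\Delta_kg$ has spectrum in $\{2^{k-2}\le|\xi'|\le2^{k+2}\}$, this bounds the first sum. The second is treated in the same way.

For the third sum, let $\bar p=\max\{p,2\}$ and $\sigma=2/\bar p-1/r'$, which is positive by hypothesis. We have $\|\Delta_lf\|_{L^rL^{\bar p}}\le C2^{-\sigma l}$ and $\|\Delta_kg\|_{L^rL^{\bar p}}\le C2^{-\sigma k}b_k$. Bernstein's inequality from $L^{\bar p/2}$ to $L^p$ gives, for $|k-l|\le2$,
\[
2^{j(2/p-2/r')}\|\Delta_j(\Delta_lf\,\Delta_kg)\|_{L^{r/2}L^p}\le C2^{2\sigma(j-k)}b_k.
\]
The left side vanishes unless $j\le k+4$, so Young's inequality on $\Z$ completes the proof.
\end{proof}

\section{Proof of Theorems}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:small}}\label{ss:small}

We apply Proposition~\ref{prop:lin} with $\rho=r_0$ and with $\rho=r/2$. Together with Lemma~\ref{lem:prod}, it shows that
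\[
\Phi(u)=T_\Omega(a,F)-T_\Omega(0,u\otimes u)
\]
maps $X_r$ into $X_r\cap X_\infty\cap C([0,\infty);B)$, and that
\[
\|T_\Omega(0,u\otimes v)\|_{X_r}\le C_1\|u\|_{X_r}\|v\|_{X_r}
\]
with $C_1$ independent of $\Omega$. By uniqueness for the linear problem, $u\in X_r$ solves \eqref{NS} if and only if $u=\Phi(u)$.

Put $\varepsilon_0=1/(4C_1)$, and suppose that
\begin{equation}\label{small}
\|T_\Omega(a,F)\|_{X_r}\le\varepsilon_0/2.
\end{equation}
For $u,v$ in the ball \eqref{ball} we then have
\[
\|\Phi(u)\|_{X_r}\le\tfrac34\varepsilon_0,\qquad\|\Phi(u)-\Phi(v)\|_{X_r}\le\tfrac12\|u-v\|_{X_r}.
\]
So \eqref{NS} has exactly one solution in this ball, and it belongs to $C([0,\infty);B)$. By \eqref{lin}, condition \eqref{small} holds for every $\Omega$ if $\delta_0$ is small enough.

It remains to recover \eqref{rep}. We show that, for a suitable $C_0$ and any $u\in X_r$, it is equivalent to $u=\Phi(u)$. Define a matrix field by
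\[
H_j[u]_{mn}=\partial_m(\Delta')^{-1}\Delta_j(e_3\times u)_n\quad(m=1,2),\qquad H_j[u]_{3n}=0.
\]
Then $\dv H_j[u]=e_3\times\Delta_ju$ and $\|H_j[u]\|_{L^rL^p}\le C2^{-j}\|\Delta_ju\|_{L^rL^p}$.

The force in the first line of \eqref{wv} is thus the divergence of a field in $L^{r_0}L^p+L^{r/2}L^p+L^rL^p$. After rescaling, $w^{(i)}_j$ is the convolution of this field with $K$. By \eqref{K}, it belongs to $L^rL^p\cap C(\R;L^p)$, and by \eqref{par} its third component is odd. The boundary value prescribed for $v^{(i)}_j$ is therefore tangential, and Proposition~\ref{prop:unit} provides a unique $v^{(i)}_j$.

Adding the two lines of \eqref{wv} and using uniqueness for \eqref{L}, we find in $\R^3_+$ that
\[
w_j^{(2)}+v_j^{(2)}=\Delta_j\Phi(u),\qquad
w_j^{(1)}+v_j^{(1)}=\Delta_j\Phi(u)+T_0\big(0,\Omega H_j[\Phi(u)-u]\big).
\]
Hence the right side of \eqref{rep} converges in $C([0,\infty);B)\cap X_r$ to $\Phi(u)+T_0(0,H)$, where
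\[
H=\Omega\sum_{2^j>C_0|\Omega|^{1/2}}H_j[\Phi(u)-u],\qquad\|H\|_{Z_r}\le CC_0^{-2}\|\Phi(u)-u\|_{X_r}.
\]
By \eqref{lin} with $\rho=r$, we can fix $C_0$, depending only on the exponents, so that $\|T_0(0,H)\|_{X_r}\le\frac12\|\Phi(u)-u\|_{X_r}$. Then \eqref{rep} holds if and only if $u=\Phi(u)$. \qed

\subsection{Proof of Theorem~\ref{thm:large}}

The preceding proof used the smallness of the data only through \eqref{small}. When $r>2$, the last assertion of Proposition~\ref{prop:lin} gives \eqref{small} for any fixed $a$ and $F$, as soon as $|\Omega|$ is large enough. \qed

\begin{thebibliography}{99}

\bibitem{BMN} A. Babin, A. Mahalov and B. Nicolaenko, \emph{Global regularity of 3D rotating Navier--Stokes equations for resonant domains}, Indiana Univ. Math. J. \textbf{48} (1999), 1133--1176.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Grundlehren Math. Wiss., vol. 343, Springer, Heidelberg, 2011.

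\bibitem{Bo} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 209--246.

\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, \emph{Mathematical geophysics}, Oxford Lecture Ser. Math. Appl., vol. 32, Oxford University Press, Oxford, 2006.

\bibitem{CL} J.-Y. Chemin and N. Lerner, \emph{Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes}, J. Differential Equations \textbf{121} (1995), 314--328.

\bibitem{Ch} Z. M. Chen, \emph{$L^n$ solutions of the stationary and nonstationary Navier--Stokes equations in $\mathbf R^n$}, Pacific J. Math. \textbf{158} (1993), 293--303.

\bibitem{DP} A.-L. Dalibard and C. Prange, \emph{Well-posedness of the Stokes--Coriolis system in the half-space over a rough surface}, Anal. PDE \textbf{7} (2014), 1253--1315.

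\bibitem{Fu} M. Fujii, \emph{Stationary Navier--Stokes equations on the half spaces in the scaling critical framework}, J. Differential Equations \textbf{435} (2025), Paper No. 113298.

\bibitem{GGV} Z. Gimbutas, L. Greengard and S. Veerapaneni, \emph{Simple and efficient representations for the fundamental solutions of Stokes flow in a half-space}, J. Fluid Mech. \textbf{776} (2015), doi:10.1017/jfm.2015.302.

\bibitem{Hi} D. Hirata, \emph{A simple solution formula for the Stokes equations in the half space}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{18} (2023), 225--233.

\bibitem{KKS} K. Kaneko, H. Kozono and S. Shimizu, \emph{Stationary solution to the Navier--Stokes equations in the scaling invariant Besov space and its regularity}, Indiana Univ. Math. J. \textbf{68} (2019), 857--880.

\bibitem{KY} P. Konieczny and T. Yoneda, \emph{On dispersive effect of the Coriolis force for the stationary Navier--Stokes equations}, J. Differential Equations \textbf{250} (2011), 3859--3873.

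\bibitem{Od} F. K. G. Odqvist, \emph{\"Uber die Randwertaufgaben der Hydrodynamik z\"aher Fl\"ussigkeiten}, Math. Z. \textbf{32} (1930), 329--375.

\bibitem{Ok} T. Okazaki, \emph{On the stabilizing effects of rotation on stationary Navier--Stokes equations in the half spaces in scale-critical spaces}, arXiv preprint, October 2026.

\end{thebibliography}
\end{document}
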